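\documentclass[11pt]{amsart}
\usepackage{amssymb,enumerate}
\usepackage[margin=1.15in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{prob}[thm]{Problem}

\newcommand{\cproblem}[2]{\ \par\noindent INSTANCE: #1\par\noindent QUESTION: #2}
\newcommand{\bA}{\mathbf A}
\newcommand{\cS}{\mathcal S}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}

\begin{document}

\title{The Complexity of Split Problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Many constraint problems about trees and orders are solved from the root downwards. Each step of such an algorithm asks for a solution to a finite-domain constraint satisfaction problem in which at least one constraint, no matter which, takes a designated value. We call this a \emph{split problem}. We prove that every split problem is in P or NP-complete, with no restriction on the domain, the relations, or the designated values, and that one algorithm solves all tractable cases. For example, for every finite structure and every subset $G$ of its domain, deciding whether an instance has a solution that uses a value from $G$ is in P or NP-complete. We derive a dichotomy for the constraint problems on words that are solved by repeated splitting. They include all finite-domain constraint satisfaction problems, rooted triple consistency, and the affine Horn phylogeny problems. We construct $\omega$-categorical templates for all of them, and finitely bounded homogeneous ones under a near-unanimity hypothesis, and we prove the Bodirsky--Pinsker conjecture for these templates.
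\end{abstract}

\maketitle

\section{Introduction}

The algorithm of Aho, Sagiv, Szymanski, and Ullman~\cite{ASSU} builds a tree from a set of rooted triples by starting at the root. It divides the variables into two parts without violating a triple, discards the triples that this division has settled, and continues with the rest. Finding the division is a Boolean constraint satisfaction problem (CSP) with an additional requirement: the solution has to make progress somewhere.

Bodirsky and Mueller~\cite{BM} called this step the \emph{split problem}. They showed that it determines the complexity of the rooted phylogeny problem for every class of triple clauses, and they obtained a dichotomy from the theorem of Creignou and H\'ebrard on non-constant solutions to Boolean CSPs~\cite{CH}. Splitting also drives the algorithm of Bodirsky, Jonsson, and Pham~\cite{BJP}, who extended the dichotomy to all first-order definable phylogeny constraints, and the algorithms for several classes of temporal constraints~\cite{BK}. These results are cases of the conjecture of Bodirsky and Pinsker that the CSP of every reduct of a finitely bounded homogeneous structure is in P or NP-complete (see~\cite{BOP,BPP}). The conjecture is open; for recent work see~\cite{BG,DW}.

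In this paper we study splitting in general. We are given relations over a finite set, and some tuples of each relation are declared \emph{proper}. The split problem asks whether an instance has a solution in which some constraint takes a proper tuple. If all tuples are proper, this is an ordinary finite-domain CSP, and the dichotomy theorem of Bulatov~\cite{Bulatov} and Zhuk~\cite{Zhuk} applies.

That theorem does not settle the general case. An algorithm may guess the proper constraint and its value, but the resulting CSP with constants can be NP-hard even if the split problem is trivial. A hardness proof may try to force one constraint to be proper, but then it has to exclude proper tuples in every other part of the instance. With linear equations, for example, the difference of two local solutions is a new solution that vanishes elsewhere (compare the temporal relation $\mathrm X$ in~\cite{BR}). Finally, the solutions without proper tuples can themselves form an NP-hard CSP, which may or may not affect the proper ones.

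We show that every split problem is in P or NP-complete (Theorem~\ref{thm:main}). The algorithm, presented in Section~\ref{sect:alg}, enforces local consistency with a tractable finite-domain CSP as a subroutine. Section~\ref{sect:class} shows that it is correct unless there is a gadget reduction from 3-colorability. In Section~\ref{sect:hier} we deduce a dichotomy for the infinite-domain problems that are solved by repeated splitting (Theorem~\ref{thm:hier}). This confirms the Bodirsky--Pinsker conjecture for an infinite family of templates. It does not settle the conjecture in general.

The Bulatov--Zhuk theorem is used as a black box. Several other ideas are borrowed. Free structures as relaxations come from promise constraint satisfaction~\cite{BBKO}, and the identities attached to a graph come from~\cite{BMOOPW}. The choice of a minimal family and Lemma~\ref{lem:twin} are modelled on minimal sets and twin polynomials in tame congruence theory~\cite{HM}. Treating a family of domains as a new instance is similar to a reduction of Mar\'oti~\cite{Maroti}. Lean instances and their kernels are named after their counterparts in Kullmann's theory of autarkies~\cite{Kullmann}.

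\section{Split Problems}\label{sect:split}

\begin{defi}
A \emph{template} consists of a finite set $A$ and finitely many non-empty relations $R$ on $A$, each with a subset $R^+\subseteq R$ of \emph{proper} tuples. We write $R^0$ for $R\setminus R^+$. An \emph{instance} consists of finitely many variables and constraints $R(x_1,\dots,x_r)$. A \emph{solution} is a map from the variables to $A$ that satisfies all constraints. It is \emph{proper} if it sends at least one constraint to a proper tuple. An instance without a proper solution is \emph{lean}.
\end{defi}

\begin{prob}[Split problem for a fixed template]
\cproblem{An instance $X$.}{Does $X$ have a proper solution?}
\end{prob}

\begin{exa}
Suppose that the proper tuples are those with an entry in a set $G\subseteq A$. On instances without isolated variables we then ask for a solution that uses a value from $G$. If the proper tuples are the non-constant ones, then on connected instances we ask for a non-constant solution; for $|A|=2$ this is the split problem of~\cite{BM}. In general, the complement of the split problem asks whether every homomorphism from the input to $(A;(R)_R)$ is also a homomorphism to $(A;(R^0)_R)$.
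\end{exa}

\paragraph{\bf Hierarchy Problems.}
In the rest of this section we assume that $A$ contains a \emph{blank}, that is, an element $0$ such that $(0,\dots,0)\in R^0$ for every $R$. Consider words $w_1,\dots,w_r$ over $A$ of equal length, which we think of as leaves of an $|A|$-ary tree. Their $t$-th \emph{column} is the tuple of their $t$-th letters. The \emph{strict atom} $R^<(w_1,\dots,w_r)$ holds if some column lies outside $R^0$ and the first such column lies in $R^+$. The \emph{weak atom} $R^\le(w_1,\dots,w_r)$ holds if the strict atom holds or all columns lie in $R^0$.

A relation is \emph{full} if it is a power of $A$; weak atoms of full relations always hold. A \emph{clause} is a disjunction
\[
S_1^<(\bar x_1)\vee\dots\vee S_j^<(\bar x_j)\vee\phi\qquad(j\ge0),
\]
where the $S_i$ are full and $\phi$ is any atom. Let $\cC$ be a finite set of clauses that contains the weak and the strict atom of every relation.

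\begin{prob}[Hierarchy problem for clauses from $\cC$]
\cproblem{A conjunction of clauses from $\cC$, on arbitrary variables.}{Is it satisfied by an assignment of words of equal length?}
\end{prob}

The problem is in NP, since we only need to keep, for each atom, its first column outside $R^0$.

\begin{exa}\label{ex:hier}
Let $A=\{0,1\}$. For $S=A^2$ and $S^+=\{01,10\}$, the atom $S^<(x,y)$ means $x\ne y$. For $R^0=\{000,111\}$ and $R^+=\{001,110\}$, the formula $R^<(x,y,z)\wedge x\neq y$ is the rooted triple $xy|z$. The tame clauses of~\cite{BM} and the affine Horn clauses of~\cite{BJP} are expressed in the same way. With $R^0=\{00,11\}$ and $R^+=\{01\}$ we obtain the left-to-right order of the leaves. With $R^0=\{aabb: a,b\in A\}$ and $R^+=\{abcc:a\ne b\}$ we can say that one pair of species diverged earlier than another. Finally, every finite-domain CSP is a hierarchy problem: add a new element $0$ and its constant tuples, declare the old tuples proper, and use strict atoms.
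\end{exa}

\paragraph{\bf Constraint Satisfaction Problems.}
We use Fra\"iss\'e's theorem and the standard notions of homogeneity and $\omega$-categoricity~\cite{Hodges}. A structure in a finite relational signature is \emph{finitely bounded} if its finite substructures are characterized by finitely many forbidden substructures. A \emph{reduct} of a structure has the same domain and first-order definable relations. A \emph{near-unanimity operation} has arity at least three and returns $x$ whenever all but at most one of its arguments equal $x$. In each case of Example~\ref{ex:hier}, the relations $R^0$ are preserved by every near-unanimity operation.

\begin{prop}\label{prop:csp}
Every hierarchy problem is the CSP of an $\omega$-categorical structure $\Gamma$. If some near-unanimity operation preserves all relations $R^0$, then $\Gamma$ can be chosen as a reduct of a finitely bounded homogeneous structure.
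\end{prop}

\begin{proof}
View $A$ as an algebra whose only operation is the near-unanimity operation, or with no operations if none is given. A \emph{history} on a finite set $V$ is a sequence $h_0,\dots,h_\ell$ of \emph{columns} in $A^V$ where $h_0$ is constantly $0$ and no later column is generated by its predecessors. Any sequence that starts with $0$ \emph{reduces} to a history when we delete the columns generated by their predecessors. A history is pulled back along a map $W\to V$, or restricted to a subset, by doing so with each column and then reducing. We view a history as a structure on $V$ with one $n$-ary relation for each history on $\{1,\dots,n\}$, which holds on the tuples with that pull-back.

These structures have the amalgamation property. Let histories on $V_1$ and $V_2$ have the same restriction to $W=V_1\cap V_2$, and mark in each the columns that survive in this restriction. Glue corresponding marked columns together. An unmarked column on $V_1$ agrees on $W$ with a term in earlier marked columns. Extend it to $V_2$ by the same term, and treat the unmarked columns on $V_2$ likewise. Now merge the two sequences, respecting both orders. The extended columns are redundant on the side they were extended to, so the merged sequence reduces to an amalgam. The Fra\"iss\'e limit is $\omega$-categorical, since each finite set carries only finitely many histories.

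Each $R^0$ is a subalgebra, so reduction never deletes the first column outside $R^0$. Hence atoms and clauses define relations in the limit. Let $\Gamma$ be the reduct given by $\cC$. An assignment of words yields a history when we prepend a blank column and reduce, and a history yields an assignment of words. So CSP$(\Gamma)$ is the hierarchy problem.

Suppose now that the near-unanimity operation has arity $r+1$. By the Baker--Pixley theorem~\cite{BP}, a column is generated by some other columns if and only if this holds on every set of at most $r$ elements. Call a column $h_t$, $t\geq1$, of the history on such a set an \emph{event}. An event determines a column in the history on every larger set, and by the theorem every column other than $h_0$ arises in this way. The order of two events, and the value of an event at a further element, can be read off from at most $2r$ elements. Thus the relations of arity at most $3r$ determine a history, and the limit is homogeneous in this finite signature.

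Finally, consider a finite structure $V$ in this signature all of whose substructures with at most $4r$ elements are histories. Its events are linearly preordered, because transitivity involves at most $3r$ elements, and each class of simultaneous events defines a column on $V$. List these columns in order after the blank column. Let $U\subseteq V$ have at most $3r$ elements. Every column of the history on $U$ occurs in the list, in the right order. The history on $U\cup W$ shows that an event of $W$ is either simultaneous with one of these columns or generated on $U$ by earlier ones. So the list restricts to the given history on $U$. Therefore $V$ is a history, and the limit is finitely bounded.
\end{proof}

\section{The Algorithm}\label{sect:alg}

We fix a template, which need not have a blank. Let $d$ be the maximum of $|A|$ and the sizes of the relations.

\paragraph{\bf Families.}
The \emph{cells} of an instance $X$ are its variables and its constraints. A \emph{family} $D$ over $X$ consists of a non-empty finite set $D_y$ of \emph{values} for each cell $y$, and of \emph{face maps} $D_y\to D_{x_i}$, $1\le i\le r$, for each constraint $y=R(x_1,\dots,x_r)$. A \emph{homomorphism} $D\to E$ consists of maps $D_y\to E_y$ that commute with the face maps. Subfamilies, unions, products, and images are formed cell by cell. A \emph{section} of $D$ is a homomorphism from the empty product to $D$; we also view it as a subfamily and as a constant map. An \emph{operation} of $D$ is a homomorphism $D^n\to D$. The \emph{diagonal} of a homomorphism $f$ on $D^n$ is $x\mapsto f(x,\dots,x)$, and an operation is \emph{idempotent} if its diagonal is the identity.

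The family $\bA$ has the set $A$ at each variable, the set $R$ at each $R$-constraint, and the coordinate projections as face maps. Its sections are the solutions of $X$. A homomorphism to $\bA$ is \emph{proper} if it attains a proper tuple. Every family $D$ is itself an instance: its variables are the values at variables, its constraints are the values at constraints, and the face maps give their scopes. The solutions of this instance are the homomorphisms $D\to\bA$.

\paragraph{\bf The Relaxation.}
A \emph{Siggers operation} is an idempotent operation $s$ that satisfies
\[
s(a,b,a,c,b,c)=s(b,a,c,a,c,b).
\]
We need the following two theorems. A \emph{projective homomorphism} of a clone assigns to each operation a projection of the same arity, fixes the projections, and preserves composition.

\begin{thm}[Taylor~\cite{Taylor}, Siggers~\cite{Siggers}]\label{thm:siggers}
A clone of idempotent operations on a finite set has a projective homomorphism or contains a Siggers operation.
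\end{thm}

\begin{thm}[Bulatov~\cite{Bulatov}, Zhuk~\cite{Zhuk}]\label{thm:bz}
If finitely many relations on a finite set are preserved by a common Siggers operation, then their CSP is in P.
\end{thm}

Let $\mathcal V$ be the variety generated by all algebras with at most $d$ elements whose only basic operation is a Siggers operation. Its finitely generated free algebras are finite. For a family $D$, replace each $D_y$ by the free algebra on $D_y$ and extend the face maps to algebra homomorphisms. A section of the resulting family is a \emph{pseudo-section} of $D$. For subfamilies of $\bA$, the existence of a pseudo-section is a CSP over the free algebra on $d$ generators whose relations are subalgebras and graphs of homomorphisms. It is in P by Theorem~\ref{thm:bz}.

\begin{lem}\label{lem:round}
Let $U\subseteq\bA$ have a Siggers operation, let $C_1,\dots,C_n$ have pseudo-sections, and let $u\colon C_1\times\dots\times C_n\to U$ be a homomorphism. If $(C_i)_y=\{a_i\}$ for all $i$, then $U$ has a section with value $u(a_1,\dots,a_n)$ at $y$.
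\end{lem}

\begin{proof}
Each $U_z$ is an algebra in $\mathcal V$, and the face maps of $U$ are algebra homomorphisms. For fixed values of the other arguments, $u$ therefore extends uniquely to the free algebra on $(C_1)_z$. Evaluating these extensions at the pseudo-section gives a homomorphism $C_2\times\dots\times C_n\to U$. By idempotence, its value at $y$ is unchanged. Repeat this $n$ times.
\end{proof}

\begin{defi}
Let $k\geq1$. A \emph{$k$-system} on a family $D$ is a non-empty set $\cS$ of partial assignments, each giving values from $D$ to at most $k$ cells, such that $\cS$ is closed under restriction and, for all $\sigma\in\cS$ with $|\sigma|<k$, the sets
\[
\cS[\sigma]_y:=\{a\in D_y:\ \sigma\cup\{y\mapsto a\}\in\cS\}
\]
form a subfamily of $D$ that has a pseudo-section. We call $D$ \emph{$k$-consistent} if $D=\cS[\emptyset]$ for some $k$-system $\cS$.
\end{defi}

If $1\le j\le k-|\sigma|$, then $\cS[\sigma]$ is $j$-consistent, as witnessed by the assignments $\tau$ with $|\tau|\le j$ and $\sigma\cup\tau\in\cS$.

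\begin{figure}[ht]
\fbox{\begin{tabular}{l}
Split$(X)$\\
Input: An instance $X$.\\[1mm]
Let $k:=2d+2$, and let $\cS$ contain all assignments in $\bA$ to at most $k$ cells.\\
As long as possible, apply the first applicable rule:\\
\quad (1) Delete $\sigma$ if one of its restrictions has been deleted.\\
\quad (2) Delete $\sigma\cup\{y\mapsto a\}$ if $|\sigma|<k$ and a face of $a$ is not in $\cS[\sigma]$.\\
\quad (3) Delete $\sigma$ if $|\sigma|<k$ and $\cS[\sigma]$ is empty at some cell or has no pseudo-section.\\
Accept if and only if $\cS[\emptyset]$ contains a proper tuple.
\end{tabular}}
\caption{The algorithm for split problems.}\label{fig:alg}
\end{figure}

\begin{prop}\label{prop:alg}
The algorithm in Figure~\ref{fig:alg} runs in polynomial time. It computes the largest $(2d+2)$-system on $\bA$, or the empty set if there is none. It accepts every instance that has a proper solution.
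\end{prop}

\begin{proof}
There are polynomially many partial assignments, and each rule can be tested in polynomial time. A pseudo-section of a family is also one of every larger family, so no member of a $k$-system is ever deleted. When no rule applies, $\cS$ is empty or a $k$-system. Finally, the restrictions of a solution form a $k$-system.
\end{proof}

\section{Complexity Classification}\label{sect:class}

The goal of this section is the following theorem. Sound gadgets are introduced in Definition~\ref{def:gadget}.

\begin{thm}\label{thm:main}
If a template has a sound gadget, then its split problem is NP-complete. Otherwise, the algorithm in Figure~\ref{fig:alg} solves its split problem in polynomial time.
\end{thm}

The hardness part is short. For the other part we start from a lean instance that the algorithm accepts, and choose a minimal family $T$ from which proper tuples can be generated. An induction on the size of consistent families shows that no operation can switch $T$ off everywhere (Lemma~\ref{lem:key}). From this and the absence of sound gadgets we obtain a Siggers operation of $T$, and Lemma~\ref{lem:round} then yields a contradiction.

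\paragraph{\bf Lists and Gadgets.}
A \emph{list} for $R$ is the set of tuples that the solutions of some lean instance take at one of its $R$-constraints. Lists contain no proper tuples. In a \emph{list instance}, some constraints $y$ carry a non-empty list, and $\bA_y$ is then this list instead of $R$. A list can be eliminated by gluing a fresh copy of the corresponding lean instance to $y$. This changes neither the solutions on the old variables nor their properness. Since there are finitely many lists, list instances reduce to instances in polynomial time. It also follows that lean list instances define no new lists. All notions of Section~\ref{sect:alg} apply to list instances, and a family inherits the lists when it is viewed as an instance.

\begin{defi}\label{def:gadget}
A \emph{gadget} consists of a family $Q$ over a list instance, a proper homomorphism $q\colon Q\to\bA$, and subfamilies $Q_n\subseteq Q^n$ for $n\ge1$ such that $Q_1=Q$ and such that $(a_1,\dots,a_n)\in Q_n$ implies $(a_{i_1},\dots,a_{i_m})\in Q_m$ for all $i_1,\dots,i_m\le n$. The gadget is \emph{full} if $Q_n=Q^n$ for all $n$.

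A \emph{labelling} of a finite non-empty digraph $H$ into a family $U$ consists of homomorphisms $f_v\colon Q_3\to U$ for the vertices and $g_{uv}\colon Q_6\to U$ for the arcs. They are called \emph{blocks}, must all have the same diagonal, and must satisfy
\begin{equation}\label{eq:H}
f_u(a,b,c)=g_{uv}(a,b,a,c,b,c),\qquad f_v(a,b,c)=g_{uv}(b,a,c,a,c,b).
\end{equation}
The gadget is \emph{sound} if every $H$ that has a labelling into $\bA$ with a proper block is 3-colorable.
\end{defi}

The six argument positions in~\eqref{eq:H} correspond to the six ordered pairs of distinct letters. So projections satisfy~\eqref{eq:H} exactly when they encode a 3-coloring of $H$.

\begin{prop}\label{prop:hard}
If there is a sound gadget, then the split problem is NP-hard.
\end{prop}

\begin{proof}
Given $H$, take a copy of $Q_3$ for each vertex and a copy of $Q_6$ for each arc. Identify variables as prescribed by~\eqref{eq:H}, and identify the diagonals of all copies. The solutions of the resulting list instance $H(Q)$ are the labellings of $H$ into $\bA$. A 3-coloring gives a labelling whose blocks are projections followed by $q$, and these are proper. The converse holds by soundness.
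\end{proof}

Most of the work lies in the following statement.

\begin{prop}\label{prop:main}
Suppose that there is no sound gadget. Let $c\geq0$, let $X$ be a list instance, and let $C$ be a $(2c+2)$-consistent family over $X$ with $|C_y|\le c$ for all constraints $y$ without a list. If there is a proper homomorphism $C\to\bA$, then $X$ has a proper solution.
\end{prop}

The proof is by induction on $c$. For $c=0$ all constraints have lists, so no homomorphism is proper. Until the end of the proof we assume that $c\ge1$, that the statement holds for $c-1$, and that $X$ and $C$ are a counterexample. In particular, $X$ is lean. We fix a $(2c+2)$-system $\cS$ with $C=\cS[\emptyset]$. The inductive assumption is used in the following form.

\begin{lem}\label{lem:elim}
Let $C_1,\dots,C_n$ be $2c$-consistent families over a list instance, each with at most $c-1$ values at every constraint without a list. Let $D$ be any family over this instance. If $C_1\times\dots\times C_n\times D$ has a proper homomorphism to $\bA$, then so does $D$.
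\end{lem}

\begin{proof}
View $Y=C_2\times\dots\times C_n\times D$ as a list instance. Each cell of $Y$ lies over a cell $y$ of the original instance; give it the values $(C_1)_y$. This family over $Y$ is $2c$-consistent, by the partial assignments that factor through those of a system for $C_1$. The given homomorphism is a proper homomorphism from this family. By the inductive assumption, $Y$ has a proper solution. Repeat this for the other factors.
\end{proof}

\paragraph{\bf A Minimal Family.}
All families are now over $X$. A family $U$ is \emph{linked} if each of its values is attained by a homomorphism from a power of $C$ to $U$, and any two values at a cell are joined by a chain in which consecutive values are attained by the same such homomorphism. The family $C$ and all sections are linked. Products and images of linked families are linked. So is a union of linked subfamilies of $\bA$ that have a common subfamily.

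\begin{lem}\label{lem:sections}
Let $U\subseteq\bA$ be linked.
\begin{enumerate}[\rm(a)]
\item If the clone of idempotent operations of $U$ has no projective homomorphism, then $U$ has a Siggers operation and is a union of sections.
\item Suppose that operations of $U$ with a common diagonal $\delta$ satisfy~\eqref{eq:H} for a digraph that is not 3-colorable. Let $e=\delta^N$, $N\geq1$, satisfy $e\circ e=e$. Then $e(U)$ has a Siggers operation and is a union of sections.
\end{enumerate}
\end{lem}

\begin{proof}
(a) The clone acts faithfully on the finite set $\prod_yU_y$, so Theorem~\ref{thm:siggers} gives a Siggers operation. Each value at a cell $y$ has the form $u(a_1,\dots,a_n)$ with $u\colon C^n\to U$. Apply Lemma~\ref{lem:round} to the families $\cS[y\mapsto a_i]$.

(b) Composing the operations with $\delta^{2N-1}$ gives idempotent operations of the linked family $e(U)$ that satisfy~\eqref{eq:H}. A projective homomorphism would turn them into a 3-coloring, so (a) applies.
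\end{proof}

Let $\cF$ be the finite set of linked subfamilies of $\bA$ that have a section. In a preorder, call $U$ \emph{terminal} if $U\succeq V$ implies $V\succeq U$. Every finite non-empty preorder has a terminal element.

\begin{lem}\label{lem:start}
Some member of $\cF$ contains a proper tuple.
\end{lem}

\begin{proof}
Consider the linked subfamilies of $\bA$ that contain a proper tuple; the image of $C$ is one. Write $U\succeq V$ if every value of $V$ is attained by a homomorphism $U^n\to V$ with $n\geq1$, and let $U$ be terminal. The full gadget on $U$ is not sound, so some digraph that is not 3-colorable has a labelling with a proper block. The union $V$ of the images of the blocks is linked, because they share their diagonal, and $U\succeq V$. Hence $V\succeq U$, and taking a diagonal gives a homomorphism $V\to U$. Compose it with the blocks. By Lemma~\ref{lem:sections}(b), $U$ has a section.
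\end{proof}

Choose a maximal subset of $\cF$ such that no finite product of its members, with repetitions allowed, has a proper homomorphism to $\bA$. This is possible because $X$ is lean. Call its members \emph{inert}, and the other members of $\cF$ \emph{fertile}. By maximality we have the following.
\begin{enumerate}[({I}1)]
\item The image of a homomorphism from a product of inert families to $\bA$ is inert. In particular, sections of $\bA$ are inert.
\item A member of $\cF$ that is a union of inert families is inert.
\end{enumerate}
Indeed, in both cases a proper homomorphism from a product involving the new family would yield one from a product of inert families.

Fertile families exist by Lemma~\ref{lem:start}. For fertile $U$ and $V$, now write $U\succeq V$ if every value of $V$ is attained by a homomorphism to $V$ from a product of copies of $U$ and inert families. Let $T$ be a terminal fertile family with the least total number of values. Since $T$ is fertile, we can fix a proper homomorphism
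\[
h\colon T^k\times P\to\bA,
\]
where $k\ge1$ and $P$ is a product of inert families. Let $K$ be the union of the inert subfamilies of $T$. Then $K\ne T$ by (I2).

A \emph{$T$-product} is a finite product of copies of $T$ and inert families. The choice of $T$ and (I1) give the following, which we use constantly.
\begin{enumerate}[(T1)]
\item A homomorphism from a $T$-product to $T$ is surjective or has an inert image. So it is surjective if and only if it attains a value outside $K$.
\item Such a homomorphism has its value in $K$ whenever all its arguments from $T$ lie in $K$.
\end{enumerate}
A surjective unary operation of $T$ is an automorphism, since $T$ is finite.

\paragraph{\bf The Inductive Step.}
The next lemma is the only place where the inductive assumption is needed.

\begin{lem}\label{lem:key}
Let $Z$ be a $T$-product, let $g\colon T\times Z\to T$ be surjective, and let $N$ be a subfamily of $K$ with $g(N\times Z)\subseteq N$. Then there are a cell $y$ and $v\in T_y$ such that $g(v,z)\notin N_y$ for all $z\in Z_y$.
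\end{lem}

\begin{proof}
Suppose to the contrary that $g$ can move every value into $N$. We will construct a homomorphism to which Lemma~\ref{lem:elim} applies.

\emph{Lists.} Let $L\subseteq\bA$ be maximal among the families that contain all inert families and have no power with a proper homomorphism to $\bA$. The union of all inert families is one such family. By maximality, every homomorphism from a power of $L$ to $\bA$ has its image in $L$. For each constraint $y$, the set $L_y$ is a list: the list instance $L^d$ is lean, and at the constraint given by a $d$-tuple that enumerates $L_y$, its solutions take exactly the values in $L_y$.

\emph{Automata.} At each cell $y$ consider the automaton with states $T_y^k$ and letters $Z_y^k$ whose transitions apply $g$ componentwise. A state $v$ is \emph{productive} if $h(v,p)\notin L_y$ for some $p\in P_y$. There is a productive state at some cell, since $h$ is proper. No state in $N_y^k$ is productive, by (I1), and no transition leaves $N_y^k$.

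A \emph{node} is a strongly connected component of one of these automata that contains a cycle and from which a productive state can be reached. Nodes exist, because every state has a predecessor. A node $\Lambda$ \emph{admits} a word if some run on that word stays in $\Lambda$ from beginning to end.

Call $\bar a\in C_y^n$ and $\bar a'\in C_{y'}^n$ \emph{compatible} if $\{y\mapsto a_i,\,y'\mapsto a_i'\}\in\cS$ for all $i$. For $y=y'$ this means $\bar a=\bar a'$. For nodes $\Lambda$ at $y$ and $\Lambda'$ at $y'$, say that $\Lambda$ \emph{forces} $\Lambda'$ if for all $n$ and $\ell$, all homomorphisms $u\colon C^n\to(Z^k)^\ell$, and all compatible $\bar a$ and $\bar a'$,
\[
\Lambda\text{ admits }u(\bar a)\quad\Longrightarrow\quad\Lambda'\text{ admits }u(\bar a').
\]
Forcing is reflexive. It is transitive because each assignment in $\cS$ to two cells extends to any third cell. Fix a terminal node $\Lambda$, and let $y$ be its cell. Call a cell \emph{kept} if it carries a node forced by $\Lambda$.

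\emph{Kept cells.} We claim that
\begin{equation}\label{eq:small}
\cS[y\mapsto b]_{y'}\ne C_{y'}\qquad\text{for all $b\in C_y$ and all kept cells $y'$.}
\end{equation}
Some word sends all states at $y$ into $N_y^k$, since we can deal with the states one after another. The node $\Lambda$ does not admit this word, but it admits some word of the same length $\ell$. As $(Z^k)^\ell$ is linked, a single homomorphism $u\colon C^n\to(Z^k)^\ell$ attains both an admitted and a non-admitted word at $y$. Changing one coordinate at a time, we find two tuples in $C_y^n$ that differ only in a coordinate $i$ and whose images are of different kinds. Let $\bar b$ agree with both outside $i$ and have the entry $b$ at $i$. For one of the two tuples, say $\bar a$, exactly one of $u(\bar a)$ and $u(\bar b)$ is admitted by $\Lambda$.

Let $\Lambda'$ be a node at $y'$ forced by $\Lambda$, and let $\bar a'\in C_{y'}^n$ be compatible with $\bar a$. If~\eqref{eq:small} fails, then $\bar a'$ is compatible with $\bar b$ as well. Since $\Lambda$ and $\Lambda'$ force each other, each of $u(\bar a)$ and $u(\bar b)$ is then admitted by $\Lambda$ if and only if $u(\bar a')$ is admitted by $\Lambda'$. This contradiction proves~\eqref{eq:small}.

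\emph{The other cells.} A \emph{pinned family} is a family $\cS[\sigma]$ where $\sigma\in\cS$ is defined on $y$ and on at most one other cell. Pinned families are $2c$-consistent, and by~\eqref{eq:small} they are smaller than $C$ at all kept cells. A \emph{pinned map} is a homomorphism from a product of pinned families. It has a unique value at $y$. Every value at $y$ of a linked family is the value of a pinned map into that family.

Let $\Lambda'$ be a node at a cell $y'$ that $\Lambda$ does not force, with witnesses $u$, $\bar a$, $\bar a'$. Restrict $u$ to $\prod_i\cS[y\mapsto a_i,\,y'\mapsto a_i']$. This is a pinned map whose value at $y$ is admitted by $\Lambda$, and whose only value at $y'$ is not admitted by $\Lambda'$. Fix a state $v\in\Lambda$. Concatenate these pinned maps, for all such $\Lambda'$ and on separate arguments, and insert further pinned maps so that the resulting word at $y$ is non-empty and leads from $v$ to $v$. This is possible because $\Lambda$ is strongly connected and contains a cycle. Call the concatenation $B$. No value of $B$ is admitted by a node that $\Lambda$ does not force.

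Now define a pinned map $w$ into $\bA$ as follows, using fresh arguments in every step. Start with a pinned map into $T^k$ whose value at $y$ is $v$. Read $d^k$ copies of $B$. Then read a pinned word that leads at $y$ from $v$ to a productive state. Finally apply $h$, with a pinned map into $P$ whose value at $y$ witnesses productivity. The value of $w$ at $y$ lies outside $L_y$.

At a cell $y'$ that is not kept, all values of $w$ lie in $L_{y'}$. Otherwise some run at $y'$ ends in a productive state. It changes its strongly connected component fewer than $d^k$ times, so it reads an entire copy of $B$ inside one component. That component is a node which admits a value of $B$. It is therefore forced by $\Lambda$, and $y'$ is kept.

\emph{Conclusion.} By the maximality of $L$, some power of $L\cup\operatorname{im}w$ has a proper homomorphism to $\bA$. Substituting $w$ or the identity of $L$ for each argument, we obtain a proper homomorphism from a product of pinned families and copies of $L$. At cells that are not kept its values lie in $L$, because all substituted arguments do. Give each constraint $y'$ that is not kept the list $L_{y'}$. At the remaining constraints without a list, the pinned families have at most $c-1$ values. Lemma~\ref{lem:elim} now gives a proper homomorphism from a power of $L$, a contradiction.
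\end{proof}

\begin{lem}\label{lem:subst}
Let $Z$ be a $T$-product and $P'$ a product of inert families.
\begin{enumerate}[\rm(a)]
\item If $g\colon T\times Z\to T$ is surjective and $g(K\times Z)\subseteq K$, then $x\mapsto g(x,t(x))$ is an automorphism for every homomorphism $t\colon T\to Z$.
\item If $f\colon T^n\times P'\to T$ is surjective, then there are $i\le n$ and sections $\nu_j$ of $T$ such that $x\mapsto f(\nu_1,\dots,\nu_{i-1},x,\nu_{i+1},\dots,\nu_n,p)$ is an automorphism for every section $p$ of $P'$.
\item If $f\colon T^n\to T$ is surjective and its diagonal is not, then $f(\nu,\cdot)\colon T^{n-1}\to T$ is surjective for some section $\nu$ of $T$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Otherwise $g(v,t(v))$ lies in $K$ for all $v$, contrary to Lemma~\ref{lem:key} with $N=K$.

(b) Restrict as many of the first $n$ arguments as possible to inert subfamilies of $T$, keeping $f$ surjective. By (I1), some argument $i$ remains unrestricted. By maximality, the restricted map has its value in $K$ whenever this argument lies in $K$. Apply (a) with $t$ a section.

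(c) By (a), $f(K\times T^{n-1})\not\subseteq K$. So $f$ is surjective on $I\times T^{n-1}$ for some inert $I\subseteq T$. By (b), any section $\nu$ of $I$ works.
\end{proof}

\paragraph{\bf Constructing a Siggers Operation.}
We use two gadgets, both with $Q=T^k\times P$ and $q=h$. Fix a section $p$ of $P$.

\begin{lem}\label{lem:back}
Consider a gadget on $Q$ in which every $Q_n$ is an image of a $T$-product. Then there are a digraph $H$ that is not 3-colorable, a labelling of $H$ into a family $V$, blocks $b_1,\dots,b_j$ of this labelling, a product $P'$ of inert families, and a homomorphism $r\colon V^j\times P'\to T$ such that
\begin{equation}\label{eq:back}
(\bar q_1,\dots,\bar q_j,z)\mapsto r\bigl(b_1(\bar q_1),\dots,b_j(\bar q_j),z\bigr)
\end{equation}
is surjective.
\end{lem}

\begin{proof}
The gadget is not sound, so some such $H$ has a labelling into $\bA$ with a proper block. Let $V$ be the union of the images of the blocks. These images belong to $\cF$ and contain the image of the common diagonal, so $V\in\cF$. Moreover, $V$ is fertile and $T\succeq V$. Hence $V\succeq T$, and some $r$ attains a value outside $K$. So does~\eqref{eq:back} for suitable blocks, and it is surjective by (T1).
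\end{proof}

\begin{lem}\label{lem:F}
There is a surjective operation $F$ of $T$ with diagonal $e$ such that $e(T)$ is inert and has a Siggers operation.
\end{lem}

\begin{proof}
Apply Lemma~\ref{lem:back} to the full gadget. In~\eqref{eq:back}, substitute $p$ for all arguments from $P$ and a section $p'$ of $P'$ for $z$. By Lemma~\ref{lem:subst}(b), the result is a surjective operation $F_1$ of $T$. Let $\delta$ be its diagonal. Write $\hat x=(x,\dots,x,p)\in Q$, and associate with each block $b$ the operation
\[
(x_1,\dots,x_n)\mapsto r\bigl(b(\hat x_1,\dots,\hat x_n),\dots,b(\hat x_1,\dots,\hat x_n),p'\bigr).
\]
These operations satisfy~\eqref{eq:H} and have the diagonal $\delta$. Take $e=\delta^N$ as in Lemma~\ref{lem:sections}(b). Then $e(T)$ has a Siggers operation, and it is inert by (I2). Let $F_{i+1}=F_1(F_i,\dots,F_i)$, on separate arguments. Then $F=F_N$ is surjective with diagonal $e$.
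\end{proof}

\begin{lem}\label{lem:twin}
Let $\varphi(x,\bar z)$ be an operation of $T$. If $\varphi(\cdot,\bar\nu)$ is an automorphism for one tuple $\bar\nu$ of sections of $T$, then it is an automorphism for all such tuples.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:F} there is a surjective operation whose diagonal is not surjective. Let $f$ be one of least arity; this arity is at least two. Take $\nu$ from Lemma~\ref{lem:subst}(c). By minimality, $f(\nu,z,\dots,z)$ is surjective. Hence so is $f(x,z,\dots,z)$, and $f$ is binary. By Lemma~\ref{lem:subst}(b), after possibly exchanging the arguments and composing with an automorphism, we have $f(x,\theta)=x$ for some section $\theta$.

Let $\delta$ be the diagonal of $f$. Then $\delta(T)$ is inert and contains $\theta=\delta(\theta)$. Let $N$ be the union of all inert subfamilies of $T$ that contain $\delta(T)$. By (I2), $N$ is inert, and it contains every inert subfamily of $T$ that shares a section with $\delta(T)$.

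Composing $\varphi$ with an automorphism, we may assume that $\varphi(x,\bar\nu)=x$. Suppose that $\varphi(\cdot,\bar\mu)$ has an inert image for some tuple $\bar\mu$ of sections. Put
\[
g(x,\bar z):=f\bigl(\varphi(x,\bar z),\varphi(\theta,\bar z)\bigr).
\]
This operation is surjective, since $g(x,\bar\nu)=f(x,\theta)=x$. All values $g(\theta,\bar z)$ lie in $\delta(T)$. By Lemma~\ref{lem:subst}(b) with $P'=N$, the restriction of $g$ to tuples with first entry in $N$ is therefore not surjective, so its image is inert. The image of $g(\cdot,\bar\mu)$ is inert too, by (I1). Both images contain the section $g(\theta,\bar\mu)$ of $\delta(T)$, so both lie in $N$. This contradicts Lemma~\ref{lem:key}.
\end{proof}

Fix a section $\theta$ of $T$.

\begin{lem}\label{lem:o}
There is an idempotent binary operation $o$ of $T$ such that $o(\theta,\cdot)$ has an inert image, and such that every projective homomorphism of the clone of idempotent operations of $T$ maps $o$ to the second projection.
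\end{lem}

\begin{proof}
Take $F$ and $e$ from Lemma~\ref{lem:F}, and a Siggers operation $s$ of $e(T)$. Let $f(x,y)=F(y,\dots,y,x,y,\dots,y)$, with $x$ in the position given by Lemma~\ref{lem:subst}(b). By Lemma~\ref{lem:twin}, $f(\cdot,\theta)$ is an automorphism. The diagonal of $f$ is $e$. By Lemmas~\ref{lem:subst}(c) and~\ref{lem:twin}, $f(\nu,\cdot)$ is an automorphism for every section $\nu$.

So the operation $(z,x)\mapsto f(e(x),f(\theta,z))$ is surjective. By (T2), its value lies in $K$ whenever $z$ does. By Lemma~\ref{lem:subst}(a), its diagonal $\pi$ is an automorphism. Define the idempotent operations
\[
m(x,y,z):=\pi^{-1}f\bigl(f(x,y),f(\theta,z)\bigr),\qquad o(x,y):=m(x,y,y).
\]
Then $o(\theta,y)=\pi^{-1}e(f(\theta,y))$ has an inert image.

Let $\xi$ be a projective homomorphism. The idempotent operation
\[
(x_1,\dots,x_6,z)\mapsto\pi^{-1}f\bigl(s(e(x_1),\dots,e(x_6)),f(\theta,z)\bigr)
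\]
satisfies the Siggers identity in its first six arguments, so $\xi$ maps it to the projection onto $z$. Identifying these six arguments gives $m(x,x,z)$. Hence $\xi(m)$ is the third projection, and $\xi(o)$ is the second.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:main}]
Let $W_n\subseteq T^n$ be the image of
\[
(x,y_1,\dots,y_n)\mapsto\bigl(o(x,y_1),\dots,o(x,y_n)\bigr),
\]
and let $Q_n=W_n^k\times P^n$, viewed as a subfamily of $Q^n$. Since $o$ is idempotent, $Q_1=Q$, and this is a gadget. Apply Lemma~\ref{lem:back}, and express each argument from $W_n$ in~\eqref{eq:back} by its own variables $x,y_1,\dots,y_n$. We obtain a surjective homomorphism from a $T$-product to $T$. Substitute $p$ for the arguments from $P$, and a section $p'$ for the argument from $P'$. By Lemmas~\ref{lem:subst}(b) and~\ref{lem:twin}, there is a variable such that substituting $\theta$ for all other variables leaves an automorphism.

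This variable is not one of the $y_l$, because the remaining map would then factor through $o(\theta,\cdot)$. So it is the variable $x$ of some factor $W_n$ of some block $b_i$. To simplify notation, say that it belongs to the first factor of $b_1$. Let $\beta$ be the value of the common diagonal of the blocks at the section $(\theta,\dots,\theta,p)$. For each block $b$, of arity $n$, define $b'\colon W_n\to T$ by
\[
b'(w_1,\dots,w_n):=r\Bigl(b\bigl((w_1,\theta,\dots,\theta,p),\dots,(w_n,\theta,\dots,\theta,p)\bigr),\beta,\dots,\beta,p'\Bigr).
\]
These maps satisfy~\eqref{eq:H} and have a common diagonal $\rho$. The automorphism found above is $x\mapsto\rho(o(x,\theta))$, so $\rho$ is an automorphism. The operations
\[
b''(x,y_1,\dots,y_n):=\rho^{-1}b'\bigl(o(x,y_1),\dots,o(x,y_n)\bigr)
\]
of $T$ are therefore idempotent. They satisfy~\eqref{eq:H} in the variables $y_l$, and $b''(x,y,\dots,y)=o(x,y)$.

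Suppose that the clone of idempotent operations of $T$ has a projective homomorphism. By Lemma~\ref{lem:o}, it maps every $b''$ to the projection onto one of the $y_l$. These projections give a 3-coloring of $H$, which is impossible. By Lemma~\ref{lem:sections}(a), $T$ is thus a union of sections. Then $T=K$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The split problem is in NP, so the first statement follows from Proposition~\ref{prop:hard}. Suppose that there is no sound gadget. If the algorithm accepts, then $\cS[\emptyset]$ is a $(2d+2)$-consistent subfamily of $\bA$ with a proper tuple, and Proposition~\ref{prop:main} with $c=d$ gives a proper solution. The converse and the running time are given by Proposition~\ref{prop:alg}.
\end{proof}

\section{Classification of Hierarchy Problems}\label{sect:hier}

A structure \emph{pp-constructs $K_3$} if some digraph on tuples of its elements has a primitive positive definition and is homomorphically equivalent to $K_3$. Its CSP is then NP-hard~\cite{BOP}. The Bodirsky--Pinsker conjecture says that all other finite-signature reducts of finitely bounded homogeneous structures have a CSP in P. In this section we prove that this criterion is correct for hierarchy problems, even for those whose structure is only known to be $\omega$-categorical.

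\begin{thm}\label{thm:hier}
Consider a template with a blank and a finite set $\cC$ of clauses that contains all atoms. Let $\Gamma$ be the structure from Proposition~\ref{prop:csp}. If the template has a sound gadget, then $\Gamma$ pp-constructs $K_3$ and the hierarchy problem for $\cC$ is NP-complete. Otherwise, the hierarchy problem is in P.
\end{thm}

A union of lean sets of constraints is lean. So every instance $X$ has a largest lean set of constraints, its \emph{kernel} $X^*$.

\begin{lem}\label{lem:kernel}
Let $X$ be an instance of a template with a blank.
\begin{enumerate}[\rm(a)]
\item An assignment of words that satisfies the weak atoms of all constraints of $X$ satisfies the strict atom of no constraint in $X^*$.
\item Some assignment of words satisfies the weak atoms of all constraints, and the strict atoms of all constraints outside $X^*$.
\item If there is no sound gadget, then $X^*$ can be computed in polynomial time.
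\end{enumerate}
\end{lem}

\begin{proof}
(a) The first position at which a constraint of $X^*$ has a column outside $R^0$ would give a proper solution of $X^*$.

(b) As long as the remaining constraints have a proper solution, append its values to the words, and delete the constraints that it makes proper. The constraints left at the end form a lean set and thus belong to $X^*$.

(c) Run the algorithm of Figure~\ref{fig:alg}. If it rejects, then $X=X^*$. Otherwise $\cS[\emptyset]$ has a proper tuple at some constraint $y$. If $y$ belonged to $X^*$, then restricting $\cS$ to $X^*$ and applying Proposition~\ref{prop:main} would give a proper solution of $X^*$. So we can delete $y$ without changing the kernel, and repeat.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hier}]
Suppose first that there is no sound gadget. We maintain a set $\Phi$ of atoms implied by the input, and view it also as an instance of the template. Initially, $\Phi$ contains the atoms $S_i^\le(\bar x_i)$ for all input clauses $S_1^<(\bar x_1)\vee\dots\vee S_j^<(\bar x_j)\vee\phi$. Whenever all constraints $S_i(\bar x_i)$ of a clause lie in the kernel of $\Phi$, we add its atom $\phi$. This atom is implied by the input, by Lemma~\ref{lem:kernel}(a). When nothing more can be added, we reject if the constraint of a strict atom of $\Phi$ lies in the kernel, which is correct for the same reason. Otherwise, the assignment from Lemma~\ref{lem:kernel}(b) satisfies $\Phi$. It also satisfies some $S_i^<(\bar x_i)$ in every clause whose atom $\phi$ was not added, so we accept. By Lemma~\ref{lem:kernel}(c), the procedure runs in polynomial time.

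Now let $Q$, $q$, $(Q_n)$ be a sound gadget. Fix a constraint of $Q$ that $q$ makes proper, and let $y$ be its diagonal copy in $Q_6$. Eliminate the lists of $Q_6$. Define a digraph $E$ on the tuples of elements of $\Gamma$ indexed by the variables of $Q_3$. There is an arc from $f_u$ to $f_v$ if some assignment $g_{uv}$ satisfies~\eqref{eq:H}, the weak atoms of all constraints of $Q_6$ and of the attached lean instances, and the strict atom of $y$. This definition is primitive positive.

Embed into $\Gamma$ the history on $A$ that assigns to each $a$ the one-letter word $a$. The three projections followed by $q$ then give three vertices of $E$, and the six projections of $Q_6$ witness all arcs between them. So $K_3$ maps to $E$. Conversely, let $H$ be a finite weakly connected subdigraph of $E$ with at least one arc. The witnesses for its arcs agree on the diagonal. Together they satisfy the weak atoms of $H(Q)$, with lists eliminated, and the strict atom of $y$. By Lemma~\ref{lem:kernel}(a), $H(Q)$ is not lean, so $H$ is 3-colorable. By compactness, $E$ maps to $K_3$.
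\end{proof}

\section{Concluding Remarks}

Asking that some constraint take a designated value preserves the dichotomy for finite-domain CSPs. As a consequence, the correspondence between phylogeny problems and split problems found in~\cite{BM} yields a dichotomy for hierarchy problems over every finite alphabet and for every choice of proper tuples.

Three questions remain. The proof gives no bound on the size of a sound gadget, so we do not know whether the border in Theorem~\ref{thm:main} is decidable. The algorithm decides whether a proper solution exists but does not construct one, and the usual self-reduction fails because fixing values can make the problem NP-hard. Finally, Theorem~\ref{thm:hier} concerns languages in which any split may be chosen first. To cover all reducts of the structures in Proposition~\ref{prop:csp}, one also has to treat constraints for which an early split can rule out all solutions.

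\end{document}
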